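# A Convex Min-Max Theorem Without a Gaussian Measurement Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex Gaussian min-max theorem (CGMT) gives exact asymptotics for convex programs in which a Gaussian matrix acts on the unknown. Many basic matrix estimators contain no such matrix. They add a function of the *entries* of the unknown to a function of its *eigenvalues*, as the graphical LASSO and robust principal component analysis do. We prove a counterpart of the CGMT for strongly convex programs of this kind over symmetric matrices, when rank, sparsity and sample size all scale with the dimension. The optimal cost, the law of the entries of the solution and the law of its eigenvalues converge to those of an auxiliary problem driven by one Gaussian variable and one semicircular variable. As applications, we obtain the exact error of the graphical LASSO with a spectral bound, and the sharp phase transition of ridge-regularized rank-sparsity decomposition in the standard basis.

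## I. Introduction

### A. Motivation

Write $\mathbb S^n$ for the real symmetric $n\times n$ matrices. Our *Primary Optimization* (PO) problem is

$$
\Phi_n:=\min_{\mathbf X\in\mathbb S^n}\ \underbrace{\frac1{n^2}\sum_{i\ne j}f(\sqrt n X_{ij},s_{ij})+\frac1n\sum_i d(X_{ii})}_{\mathcal F_n(\mathbf X)}+\underbrace{\frac1n\operatorname{tr}\big[g(\mathbf X+\mathbf A)+\mathbf B\mathbf X\big]}_{\mathcal G_n(\mathbf X)}. \tag{1}
$$

The functions $f(\cdot,s)$, $d$ and $g$ are convex, and $g$ acts on eigenvalues. The numbers $s_{ij}$ and the matrices $\mathbf A,\mathbf B$ are random data. Here are three instances, in which $\hat{\mathbf\Sigma}$ is a sample covariance matrix.

i) *Graphical LASSO* [5], with the spectral bound used in [6]:

$$
\min_{0\prec\mathbf X\preceq\kappa\mathbf I}\ \operatorname{tr}(\hat{\mathbf\Sigma}\mathbf X)-\log\det\mathbf X+\frac{\lambda}{\sqrt n}\sum_{i\ne j}|X_{ij}|. \tag{2}
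$$

ii) *Positive definite sparse covariance estimation* [7]:

$$
\min_{\mathbf X\succeq\eta\mathbf I}\ \frac12\|\mathbf X-\hat{\mathbf\Sigma}\|_F^2+\frac{\lambda}{\sqrt n}\sum_{i\ne j}|X_{ij}|. \tag{3}
$$

iii) *Robust PCA.* Given the sum $\mathbf Y=\mathbf L+\mathbf S$ of a low-rank matrix and a sparse matrix, estimate $\mathbf L$ by solving

$$
\min_{\mathbf Z\in\mathbb S^n}\ \|\mathbf Z\|_*+\frac{\lambda}{\sqrt n}\sum_{i,j}|Y_{ij}-Z_{ij}|+\frac\epsilon2\|\mathbf Z\|_F^2. \tag{4}
$$

The case $\epsilon=0$ is principal component pursuit [8], [9], and $\epsilon>0$ is its strongly convex version [10].

Suppose that the sample size and the rank are proportional to $n$, and that a fixed fraction of the entries of the sparse matrix are nonzero. We ask:

- *What is the limiting error of (2) and (3), and how are the entries and eigenvalues of the estimate distributed?*
- *For which ranks and sparsity levels does (4) separate the two components?*

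### B. The convex Gaussian min-max theorem

For linear regression, such questions are answered by the CGMT of Thrampoulidis, Oymak and Hassibi [1], which builds on Gordon [2] and Stojnic [3]. It compares

$$
\Phi=\min_{\mathbf x}\max_{\mathbf y}\ \mathbf y^T\mathbf G\mathbf x+\psi(\mathbf x,\mathbf y)\quad\text{with}\quad \phi=\min_{\mathbf x}\max_{\mathbf y}\ \|\mathbf x\|_2\,\mathbf g^T\mathbf y+\|\mathbf y\|_2\,\mathbf h^T\mathbf x+\psi(\mathbf x,\mathbf y),
$$

where $\mathbf G,\mathbf g,\mathbf h$ are standard Gaussian. For compact convex domains and continuous convex-concave $\psi$, it gives $\mathbb P(|\Phi-\mu|>t)\le2\,\mathbb P(|\phi-\mu|\ge t)$.

Problem (1) does not have this form. The unknown has order $n^2$ coordinates, so a Gaussian operator acting on it would have order $n^4$ entries. The data contain only order $n^2$ random numbers. One can change the problem by applying a uniformly random rotation of the whole matrix space inside one of the two terms, and exact thresholds are then available [11], [12]. The rotated model, however, is not the one that is solved in practice.

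### C. Our Contribution

We show that (1) has an *Auxiliary Optimization* (AO) problem as it stands. The (AO) has two unknowns. One is a scalar random variable $x$, a typical entry of the solution, which sees a Gaussian variable $z$. The other is an operator $X$, the limit of the solution as a matrix, which sees a semicircular variable $H$. They are coupled by a simple rule:

> *The part of $x$ that is not linear in $z$ supplies the semicircular noise in $X$. The part of $X$ that is not linear in $H$ supplies the Gaussian noise in $x$.*

Theorem II.1 proves that this rule determines the cost, the error, the entries and the spectrum of the solution. Corollary II.1 reduces it to a min-max problem over scalars. Section III answers the first question above, and answers the second for small $\epsilon>0$: the threshold is the one predicted by the rotated model. Section IV discusses earlier work. The random matrix estimates are in the Appendix.

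## II. The Entrywise-Spectral Min-Max Theorem

### A. Some Notation

For matrices we use $\langle\mathbf X,\mathbf Y\rangle=\frac1n\operatorname{tr}(\mathbf X^T\mathbf Y)$ and the corresponding norm $\|\cdot\|$. For random variables and operators, $\|\cdot\|$ is the $L^2$ norm. Convergence of random quantities is in probability as $n\to\infty$, and $W_2$ is the quadratic Wasserstein distance. We write $\operatorname{prox}_g(w)$ for the minimizer of $g(t)+\frac12(t-w)^2$, and $g_\mu(w)=\min_t\{g(t)+(t-w)^2/2\mu\}$. For $f$, these operations act on the first argument.

**Definition II.1 (admissible sequence).** A sequence of problems (1) is *admissible* if the following hold.

1. The $s_{ij}=s_{ji}$, $i<j$, are i.i.d. copies of a symmetric variable $s$ with $\mathbb Es^2=1$. The matrix $\mathbf S$ has entries $s_{ij}/\sqrt n$ and zero diagonal.
2. The matrix $\mathbf L\in\mathbb S^n$ is independent of $\mathbf S$, and its law is invariant under orthogonal conjugation. Its spectral distribution converges to a law $\nu$, and its operator norm is bounded by a constant with probability tending to one.
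3. $\mathbf A$ and $\mathbf B$ are *data matrices*. This means that, with probability tending to one, each equals a fixed real noncommutative polynomial, invariant under reversal of words, in fixed bounded Lipschitz functions of $\mathbf S$ and of $\mathbf L$.
4. The function $f$ is continuous on $\mathbb R^2$, convex in its first argument, and satisfies $f(-x,-s)=f(x,s)$. The function $d$ is convex. Both are bounded in absolute value by a quadratic.
5. The function $g:\mathbb R\to(-\infty,\infty]$ is closed, proper and $\epsilon$-strongly convex for some $\epsilon>0$.

Let $z\sim\mathcal N(0,1)$ be independent of $s$, and let $\mathcal E$ be the space of odd square-integrable functions of $(s,z)$.

Let $S,L,H$ be freely independent self-adjoint variables with trace $\tau$, where $S$ and $H$ are standard semicircular and $L$ has law $\nu$. Let $\mathcal O$ be the $L^2(\tau)$-closure of the self-adjoint real polynomials in $S,L,H$. Substituting $(S,L)$ for $(\mathbf S,\mathbf L)$ turns a data matrix $\mathbf C$ into an element $C\in\mathcal O$. Put

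$$\mathcal G(X)=\tau g(X+A)+\tau(BX).$$

The (AO) problem is

$$
\begin{aligned}
\phi:=\inf\ \ &\mathbb Ef(x,s)+d(c)+\mathcal G(X)\\
\text{over}\ \ &x=ks+az+e, && e\in\mathcal E,\quad e\perp s,z,\quad \|e\|\le b,\\
&X=c+kS+bH+D, && D\in\mathcal O,\quad D\perp 1,S,H,\quad \|D\|\le a,
\end{aligned}\tag{5}
$$

with $c,k\in\mathbb R$ and $a,b\ge0$. It is a deterministic convex program.

We use some standard facts about self-adjoint elements of a tracial $L^2$ space, matrices included. The map $w\mapsto\tau g(w)$ is closed, is as strongly convex as $g$, and has proximal map $w\mapsto\operatorname{prox}_g(w)$. Also, $\|\varphi(w)-\varphi(w')\|\le\operatorname{Lip}(\varphi)\|w-w'\|$, and the spectral laws of $w$ and $w'$ are within $\|w-w'\|$ in $W_2$.

### B. Result

**Theorem II.1.** *Consider an admissible sequence, and let $\hat{\mathbf X}$ be the minimizer of the (PO).*

*(i) The optimal costs satisfy $\Phi_n\to\phi$.*

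*(ii) The (AO) has a minimizer with $\|D\|=a$. Every such minimizer also has $\|e\|=b$, and*

$$
\frac1n\sum_i(\hat X_{ii}-c)^2\to0,\qquad\langle\hat{\mathbf X},\mathbf S\rangle\to k,\qquad\|\hat{\mathbf X}-c\mathbf I-k\mathbf S\|^2\to a^2+b^2. \tag{6}
$$

*(iii) For every such minimizer, the empirical law of $(\sqrt n\hat X_{ij},s_{ij})_{i\ne j}$ converges in $W_2$ to the law of $(x,s)$. For every data matrix $\mathbf C$, the spectral distribution of $\hat{\mathbf X}+\mathbf C$ converges in $W_2$ to the law of $X+C$.*

### C. Proof

The proof takes place in a limit space whose elements can be read both as operators and as random entries. The following proposition describes it and is proved in the Appendix. Call $\eta:\mathbb R^2\to\mathbb R$ *regular* if it is odd, continuous and of at most linear growth.

**Proposition II.1.** *There is a real Hilbert space $\mathcal H=\mathbb R1\oplus\mathcal U\oplus\mathcal V$, with $\mathcal U$ and $\mathcal V$ infinite-dimensional, consisting of self-adjoint elements of a tracial $L^2$ space. There is a linear map $w\mapsto w^\circ$ from $\mathcal H$ to random variables that annihilates $1$ and is isometric on $1^\perp$. The space contains elements $S\in\mathcal V$ and $L$, with $S^\circ=s$, such that:*

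*(a) If $w\in\mathcal H$ and $\varphi$ is Lipschitz, then $\varphi(w)\in\mathcal H$. If $\eta$ is regular, then $\eta(w^\circ,s)=y^\circ$ for some $y\in1^\perp$.*

*(b) If $u\in\mathcal U$ is a unit vector, then $(s,u^\circ)$ has the law of $(s,z)$. Each $e\in\mathcal E$ defines $e[u]\in1^\perp$ with $e[u]^\circ=e(s,u^\circ)$. If $e\perp z$, then $e[u]\in\mathcal V$.*

*(c) If $v\in\mathcal V$ is a unit vector orthogonal to $S$, then $(S,L,v)$ has the joint distribution of $(S,L,H)$. Substituting $v$ for $H$ in $D\in\mathcal O$ gives an element $D[v]\in\mathcal H$. If $D\perp1,S,H$, then $D[v]\in\mathcal U$.*

*(d) There is a notion of convergence $\mathbf W\rightsquigarrow w$ of random symmetric matrices to elements of $\mathcal H$. It respects linear combinations and inner products, and is unaffected by perturbations whose norm tends to zero. Every $w$ is a limit, $\mathbf S\rightsquigarrow S$, and $\mathbf C\rightsquigarrow C$ for data matrices. If $\mathbf W\rightsquigarrow w$, then:*

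- *$\frac1n\sum_i(W_{ii}-\tau w)^2\to0$;*
- *the empirical law of $(\sqrt nW_{ij},s_{ij})_{i\neq j}$ converges in $W_2$ to that of $(w^\circ,s)$;*
- *the spectral distribution of $\mathbf W$ converges in $W_2$ to that of $w$;*
- *in the notation of (a), $\varphi(\mathbf W)\rightsquigarrow\varphi(w)$, and the zero-diagonal matrix with entries $\eta(\sqrt nW_{ij},s_{ij})/\sqrt n$ converges to $y$.*

On $\mathcal H$, define $\mathcal F(w)=\mathbb Ef(w^\circ,s)+d(\tau w)$, and define $\mathcal G$ as before. The function $\mathcal F$ is convex and Lipschitz on bounded sets. The function $\mathcal G$ is closed, proper and $\epsilon$-strongly convex. So $\mathcal F+\mathcal G$ has a unique minimizer $w_*$, with value $\Phi_\infty$.

**Step 1: $\Phi_n\to\Phi_\infty$ and $\hat{\mathbf X}\rightsquigarrow w_*$.**

The proximal map of $\mathcal F_n$ applies $\operatorname{prox}_f$, which is regular, to the rescaled off-diagonal entries. It applies $\operatorname{prox}_d$ to the diagonal. The proximal map of $\mathcal G_n$ is $\mathbf W\mapsto\operatorname{prox}_g(\mathbf W+\mathbf A-\mathbf B)-\mathbf A$. By (a), the same formulas map $\mathcal H$ into itself, so they give the proximal maps of $\mathcal F$ and $\mathcal G$. By (d), both maps commute with $\rightsquigarrow$.

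Since $\mathcal F$ is continuous, the subdifferential sum rule gives $y\in\partial\mathcal F(w_*)$ with $-y\in\partial\mathcal G(w_*)$. Equivalently,

$$w_*=\operatorname{prox}_{\mathcal F}(w_*+y)=\operatorname{prox}_{\mathcal G}(w_*-y).$$

Choose $\mathbf W_1\rightsquigarrow w_*+y$ and $\mathbf W_2\rightsquigarrow w_*-y$, and set

$$
\mathbf X_1=\operatorname{prox}_{\mathcal F_n}(\mathbf W_1),\qquad\mathbf X_2=\operatorname{prox}_{\mathcal G_n}(\mathbf W_2),\qquad\mathbf Y_i=\mathbf W_i-\mathbf X_i.
$$

Then $\mathbf Y_1\in\partial\mathcal F_n(\mathbf X_1)$ and $\mathbf Y_2\in\partial\mathcal G_n(\mathbf X_2)$. Both $\mathbf X_i$ converge to $w_*$, while $\mathbf Y_1\rightsquigarrow y$ and $\mathbf Y_2\rightsquigarrow-y$.

By (d), $\mathcal F_n(\mathbf X_i)\to\mathcal F(w_*)$ for $i=1,2$. Also $\mathcal G_n(\mathbf X_2)\to\mathcal G(w_*)$, because $g\circ\operatorname{prox}_g$ is continuous with at most quadratic growth. Adding the two subgradient inequalities gives, uniformly in $\mathbf X$,

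$$
(\mathcal F_n+\mathcal G_n)(\mathbf X)\ge\Phi_\infty-o_P(1)-\|\mathbf Y_1+\mathbf Y_2\|\,\|\mathbf X-\mathbf X_2\|+\frac\epsilon2\|\mathbf X-\mathbf X_2\|^2 .
$$

Now $\|\mathbf Y_1+\mathbf Y_2\|\to0$, and the objective at $\mathbf X_2$ tends to $\Phi_\infty$. Hence $\Phi_n\to\Phi_\infty$ and $\|\hat{\mathbf X}-\mathbf X_2\|\to0$.

**Step 2: $\phi\le\Phi_\infty$.**

We use a form of Jensen's inequality. Let $\Psi$ be closed, proper and convex. Let $P$ be the orthogonal projection onto a closed subspace that is invariant under $\operatorname{prox}_{\mu\Psi}$ for every $\mu>0$. Then

$$
\Psi(Pw)\le\Psi(w). \tag{7}
$$

Indeed, $\nabla\Psi_\mu(Pw)$ lies in the subspace, so convexity gives $\Psi_\mu(w)\ge\Psi_\mu(Pw)$. Now let $\mu\downarrow0$.

Decompose $w_*=c+kS+au+bv$, with $a,b\ge0$ and unit vectors $u\in\mathcal U$ and $v\in\mathcal V$, $v\perp S$. Let $P_1$ project onto $\mathbb R1\oplus\{e[u]:e\in\mathcal E\}$, and let $P_2$ project onto $\{D[v]:D\in\mathcal O\}$. These subspaces are invariant under the proximal maps of $\mu\mathcal F$ and $\mu\mathcal G$, respectively. The first contains $1,S,u$, and the second contains $1,S,v$. Therefore

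$$
P_1w_*=c+kS+au+bP_1v,\qquad P_2w_*=c+kS+bv+aP_2u .
$$

Define $e$ and $D$ by $e[u]=bP_1v$ and $D[v]=aP_2u$. They satisfy the constraints of (5). By (7), the cost of this point is

$$
\mathcal F(P_1w_*)+\mathcal G(P_2w_*)\le\Phi_\infty. \tag{8}
$$

**Step 3: $\Phi_\infty\le\phi$.**

Take a feasible point of (5) with finite cost $J$. Starting from any unit vector $u_0\in\mathcal U$, define unit vectors $v_t\in\mathcal V\cap S^\perp$ and $u_{t+1}\in\mathcal U$ by

$$
b\,v_t=e[u_t]+q_t,\qquad a\,u_{t+1}=D[v_t]+q_t'. \tag{9}
$$

By (b) and (c), we have $e[u_t]\in\mathcal V\cap S^\perp$ and $D[v_t]\in\mathcal U$. The padding vectors $q_t\in\mathcal V$ and $q'_t\in\mathcal U$ have squared norms $b^2-\|e\|^2$ and $a^2-\|D\|^2$. They are chosen orthogonal to $S$ and to all vectors formed before them, including $e[u_t]$ and $D[v_t]$, respectively. If $b=0$ or $a=0$, the corresponding unit vector is arbitrary. Put

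$$
x_t=c+kS+au_t+e[u_t],\qquad X_t=c+kS+bv_t+D[v_t].
$$

By (b) and (c), $\mathcal F(x_t)+\mathcal G(X_t)=J$ for every $t$. By (9),

$$
X_t-x_t=a(u_{t+1}-u_t)+q_t-q_t' .
$$

The first term telescopes, and the padding vectors are mutually orthogonal. So the averages $\bar x$ and $\bar X$ over $0\le t<T$ are bounded and differ by $O(T^{-1/2})$. Convexity of $\mathcal F$ and strong convexity of $\mathcal G$ give

$$
(\mathcal F+\mathcal G)(\bar X)\le J+O(T^{-1/2})-\frac{\epsilon}{2T}\sum_{t<T}\|X_t-\bar X\|^2 .
$$

The left side is at least $\Phi_\infty+\frac\epsilon2\|\bar X-w_*\|^2$. Hence

$$
\Phi_\infty+\frac{\epsilon}{2T}\sum_{t<T}\|X_t-w_*\|^2\le J+O(T^{-1/2}). \tag{10}
$$

Letting $T\to\infty$ gives $\Phi_\infty\le J$. With Steps 1 and 2, this proves statement (i).

**Step 4: the minimizer.**

The point built in Step 2 is now known to be optimal, so (8) is an equality. In particular $\mathcal G(P_2w_*)=\mathcal G(w_*)$. If $P_2w_*\ne w_*$, strict convexity would make $\mathcal G$ smaller at their midpoint, contradicting (7) at that midpoint. Thus $D[v]=au$ and $\|D\|=a$.

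Now take any minimizer with $\|D\|=a$, so that $q'_t=0$ in Step 3. By (10), there is a sequence of times $t\to\infty$ along which both $X_t$ and $X_{t-1}$ converge to $w_*$. The orthogonal sequence $q_t$ tends weakly to zero, while $\langle X_t,q_t\rangle=b^2-\|e\|^2$. Hence $\|e\|=b$ and $q_t=0$.

It follows that $x_t=c+kS+au_t+bv_t$. Here $au_t$ is the $\mathcal U$-component of $X_{t-1}$, and $kS+bv_t$ is the $\mathcal V$-component of $X_t$. So $x_t\to w_*$ along the same times.

Each pair $(x_t^\circ,s)$ has the law of $(x,s)$, and each $X_t+C$ has the law of $X+C$. These laws pass to $w_*$, as do the trace $c$, the correlation $k$ with $S$, and the squared norm $c^2+k^2+a^2+b^2$. Since $\hat{\mathbf X}\rightsquigarrow w_*$, statements (ii) and (iii) follow from (d). ∎

### D. Discussion

The (AO) can be computed from two denoising problems, one scalar and one spectral.

**Corollary II.1 (scalar form).** *We have*

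$$\phi=\min_{c,k\in\mathbb R,\ a,b\ge0}\{d(c)+\mathsf f(k,a,b)+\mathsf g(c,k,a,b)\},$$

*where*

$$
\mathsf f=\sup_{\mu>0,\,\theta,\,\sigma}\Big\{\mathbb Ef_\mu(\theta s+\sigma z,s)-\frac{(\theta-k)^2+(\sigma-a)^2+b^2}{2\mu}\Big\},
$$

$$
\begin{aligned}
\mathsf g=\sup_{\mu>0,\,\gamma,\,\theta,\,\sigma}\Big\{&\tau g_\mu(\gamma+\theta S+\sigma H+A-\mu B)+\tau\big(B(\gamma+\theta S)\big)-\frac\mu2\|B\|^2\\
&-\frac{(\gamma-c)^2+(\theta-k)^2+(\sigma-b)^2+a^2}{2\mu}\Big\}.
\end{aligned}
$$

*The parameters in (6) form the minimizer with the smallest $a$. Whenever the suprema are attained there, the respective maximizers give*

$$
x=\operatorname{prox}_{\mu f}(\theta s+\sigma z,s),\qquad X=\operatorname{prox}_{\mu g}(\gamma+\theta S+\sigma H+A-\mu B)-A. \tag{11}
$$

*Proof.* For fixed $(c,k,a,b)$, problem (5) separates. Its first half minimizes $\mathbb Ef(x,s)$ subject to $\langle x,s\rangle=k$, $\langle x,z\rangle=a$ and $\|x-ks-az\|^2\le b^2$. The Lagrangian can be written as

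$$
\mathbb Ef(x,s)+\frac1{2\mu}\big[\|x-\theta s-\sigma z\|^2-(\theta-k)^2-(\sigma-a)^2-b^2\big].
$$

Minimizing over $x$ gives the expression in $\mathsf f$ and the first formula in (11). Weak compactness of bounded sets shows that the constrained minimum is attained and is lower semicontinuous in the constraint levels. So there is no duality gap. The second half is treated in the same way, using $\tau(BH)=0$.

Finally, strong convexity makes $X$ unique, and with it $c,k,b$ and $D$. By Theorem II.1(ii), the smallest optimal $a$ is $\|D\|$. ∎

The argument of $g_\mu$ is a function of $(S,L)$ plus a free semicircular variable. Its law is therefore a free convolution with a semicircle.

*Remark 1.* Step 2 plays the role of Gordon's inequality, and Step 3 supplies the matching bound. The iteration (9) is not required to converge. Convexity lets us average it instead, and convergence at the optimum comes out as a consequence.

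*Remark 2.* Statement (i) also holds for merely convex $g$, provided that the (PO) has a minimizer whose norm is at most a fixed constant with probability tending to one. To see this, add $\frac\epsilon2t^2$ to $g$ and let $\epsilon\downarrow0$.

## III. Application

### A. Estimating precision and covariance matrices

Assume $\mathbb Es^4<\infty$. Let the true precision matrix be $\mathbf\Theta=\mathbf I+\vartheta\mathbf S$, with $0\le\vartheta<1/2$. An atom of $s$ at zero makes a fixed fraction of its entries vanish. Let $\hat{\mathbf\Sigma}$ be the sample covariance of $N$ draws from $\mathcal N(0,\mathbf\Theta^{-1})$, where $n/N$ tends to a positive limit.

We may write $\hat{\mathbf\Sigma}=\mathbf\Theta^{-1/2}\mathbf L\mathbf\Theta^{-1/2}$, where $\mathbf L$ is a white Wishart matrix independent of $\mathbf S$. The operator norm of $\mathbf S$ tends to $2$, and $\mathbf L$ has a bounded norm and a Marchenko–Pastur limit [13]. So $\hat{\mathbf\Sigma}$ is a data matrix.

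After division by $n$, problem (2) is admissible with

$$f=\lambda|x|,\qquad d=0,\qquad A=0,\qquad B=(1+\vartheta S)^{-1/2}L(1+\vartheta S)^{-1/2},$$

and with $g(t)=-\log t$ on $(0,\kappa]$ and $+\infty$ elsewhere. This $g$ is $\kappa^{-2}$-strongly convex.

**Corollary III.1.** *For every $\lambda\ge0$ and $\kappa>0$, the graphical LASSO estimate (2) satisfies*

$$
\frac1n\|\hat{\mathbf X}-\mathbf\Theta\|_F^2\to(c-1)^2+(k-\vartheta)^2+a^2+b^2,
$$

*with $(c,k,a,b)$ given by Corollary II.1. Its entries and eigenvalues have the limits in Theorem II.1(iii).*

In the form (11), a rescaled entry is a soft-thresholded Gaussian observation $\theta s+\sigma z$ of the true entry. The spectrum is the image of the law of $\gamma+\theta S+\sigma H-\mu B$ under

$$t\mapsto\min\Big\{\kappa,\ \tfrac12\big(t+\sqrt{t^2+4\mu}\big)\Big\}.$$

Problem (3) is covered in the same way. Take $\mathbf B=-\hat{\mathbf\Sigma}$, and take $g(t)=t^2/2$ on $[\eta,\infty)$ and $+\infty$ elsewhere.

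### B. An example: the phase transition of robust PCA

Let $\mathbf Y=\mathbf L+\mathbf S$ as in Definition II.1. Assume that $\nu$ is symmetric with $\nu(\{0\})=1-r$, and that $\mathbb P(s\ne0)=\rho$, where $r,\rho\in(0,1)$. Thus $r$ is the rank fraction and $\rho$ is the fraction of corrupted entries. With $\omega$ a standard semicircular random variable, define

$$
\delta_1=\min_{t\ge0}\ \rho(1+t^2)+(1-\rho)\,\mathbb E(|z|-t)_+^2,
$$

$$
\delta_2=\min_{t\ge0}\ r(2-r)+rt^2+(1-r)\,\mathbb E\big(\sqrt{1-r}\,|\omega|-t\big)_+^2 .
$$

The minimizers $t_1,t_2$ are positive, and $\delta_1,\delta_2\in(0,1)$. These are the limiting normalized statistical dimensions of the descent cones of the $\ell_1$ norm and of the nuclear norm of square matrices [12].

**Corollary III.2.** *Let $\hat{\mathbf L}$ be any minimizer of (4).*

*(a) Suppose $\delta_1+\delta_2<1$, and take $\lambda=t_1\sqrt{1-\delta_2}\,/\,(t_2\sqrt{1-\delta_1})$. Then for every sufficiently small fixed $\epsilon>0$, we have $\|\hat{\mathbf L}-\mathbf L\|_F/\|\mathbf L\|_F\to0$.*

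*(b) Suppose $\delta_1+\delta_2>1$. Then for every $\lambda>0$ and $\epsilon\ge0$, this relative error exceeds a positive constant with probability tending to one.*

*Proof.* Substitute $\mathbf Z=\mathbf L+\mathbf X$ and divide by $n$. The diagonal part of the $\ell_1$ term is $\lambda n^{-1/2}$-Lipschitz, so for $\epsilon>0$ it affects neither the limiting cost nor the limiting minimizer. We obtain an admissible sequence with

$$f=\lambda|s-x|,\qquad d=0,\qquad g(t)=|t|+\tfrac\epsilon2t^2,\qquad A=L,\qquad B=0.$$

*Simplifying the (AO).* Here $\mathcal G$ does not involve $S$. For a feasible point, put $\tilde b=\sqrt{k^2+b^2}$ and $\tilde H=(kS+bH)/\tilde b$, with $\tilde H=H$ if $\tilde b=0$. Then $\tilde H$ is standard semicircular and free from $L$, and

$$
x=az+\tilde e,\quad X=c+\tilde b\tilde H+D,\qquad\tilde e\perp z,\ \ \|\tilde e\|\le\tilde b,\ \ D\perp1,\tilde H,\ \ \|D\|\le a. \tag{12}
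$$

Conversely, any pair of the form (12) in which $D$ is a function of $(L,\tilde H)$ comes from a feasible point. Take $k=\langle\tilde e,s\rangle$ and $b=\sqrt{\tilde b^2-k^2}$, and realize $\tilde H$ as above. The orthogonal combination of $S$ and $H$ is free from $(L,\tilde H)$, so $D\perp S,H$.

*Two projections.* Let $K_1$ be the subdifferential of $x\mapsto\mathbb E|s-x|$ at $0$. It consists of the variables $y$ with $|y|\le1$ and $y=-\operatorname{sign}s$ on $\{s\ne0\}$. Let $K_2$ be the subdifferential of $\tau|\cdot|$ at $L$. If $Q$ is the kernel projection of $L$, then

$$K_2=\{\operatorname{sign}L+w:\ w=QwQ,\ \|w\|_\infty\le1\}.$$

By freeness, $Q\tilde HQ$ is semicircular with variance $1-r$ in the compressed algebra. So the expressions defining $\delta_1$ and $\delta_2$ equal $\operatorname{dist}^2(z,tK_1)$ and $\operatorname{dist}^2(\tilde H,tK_2)$.

Let $y_1\in t_1K_1$ and $y_2\in t_2K_2$ be the nearest points. They are the projections of $z$ and $\tilde H$ onto the convex cones generated by $K_1$ and $K_2$. Hence

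$$
\langle y_1,z\rangle=\|y_1\|^2=1-\delta_1,\qquad\langle y_2,\tilde H\rangle=\|y_2\|^2=1-\delta_2 .
$$

Explicitly, $y_2$ is $t_2\operatorname{sign}L$ plus $Q\tilde HQ$ clipped to $[-t_2,t_2]$. The symmetry of $\nu$ gives $\tau y_2=\tau L=0$.

*Proof of (a).* Put $\chi=\sqrt{1-\delta_2}/t_2$. The choice of $\lambda$ gives $\chi y_1/\|y_1\|\in\lambda K_1$ and $\chi y_2/\|y_2\|\in K_2$. Apply the subgradient inequalities and Cauchy–Schwarz to (12). The cost exceeds the cost at zero by at least

$$
\chi a\big(\sqrt{1-\delta_1}-\sqrt{\delta_2}\big)+\chi\tilde b\big(\sqrt{1-\delta_2}-\sqrt{\delta_1}\big)-\epsilon a\|L\| .
$$

Both brackets are positive. For small $\epsilon$, zero is therefore an (AO) minimizer, and (6) gives the claim.

*Proof of (b).* Take

$$x=\frac{z-y_1}{\sqrt{\delta_1}},\qquad X=\frac{\tilde H-y_2}{\sqrt{\delta_2}}-\eta L.$$

This pair has the form (12), with $a=\sqrt{\delta_1}$, $\tilde b=\sqrt{\delta_2}$, $\|\tilde e\|=\sqrt{1-\delta_1}$ and $\|D\|\le\sqrt{1-\delta_2}+\eta\|L\|$. It is feasible for small $\eta>0$, because $\delta_1+\delta_2>1$.

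The residual of a projection onto a cone lies in the polar cone. So the directional derivative at zero of the two norm terms along $(x,X)$ is at most $-\eta\,\tau|L|<0$. The derivative of the ridge term is $\epsilon\langle L,X\rangle\le0$. A small multiple of $(x,X)$ thus lowers the cost by some $\Delta>0$, uniformly for $\epsilon$ in a bounded set.

By Theorem II.1(i), for $\epsilon>0$ the optimal cost is at most the cost at $\mathbf Z=\mathbf L$ minus $\Delta-o_P(1)$. For $\epsilon=0$, compare with a positive ridge parameter smaller than $\Delta/\|L\|^2$, which gives a gap of $\Delta/2-o_P(1)$. The objective is Lipschitz on bounded sets, uniformly in $n$. Hence every minimizer stays a fixed distance from $\mathbf L$. ∎

## IV. Related Work and Conclusion

The CGMT [1]–[3] has been developed into a general theory of regularized M-estimators [4], and extended to several Gaussian blocks [14] and to matrix sensing [15]. Universality results reach other random designs [16], [17] and structured problems such as ellipsoid fitting [18]. In these works the unknown is observed through a design or a family of random constraints. Theorem II.1 concerns the interaction between the coordinates and the eigenbasis of the unknown itself.

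Guarantees for (2)–(4), such as [7]–[10] and [19], are sufficient conditions and error bounds. We know of no earlier exact asymptotics for these programs in the proportional regime. The curve $\delta_1+\delta_2=1$ is due to McCoy and Tropp [11] and Amelunxen, Lotz, McCoy and Tropp [12], for a corruption that is sparse in a uniformly random basis of the matrix space. Corollary III.2 obtains it for corrupted entries.

Several ingredients have antecedents:

- An entrywise function of a sample Gram matrix has the limiting spectrum of its linear part plus free semicircular noise [20]. An entry of a function of a Wigner matrix is its linear part plus a Gaussian variable [21]. Proposition II.1 makes these two effects hold jointly, under arbitrarily many alternations.
- The matrices in the Appendix are graph matrices in the sense of [22]. Related diagram expansions appear in [23]–[25]. We also recall recent work of Potechin and Xu on the Lovász number of dense random graphs, which uses graph matrices to combine spectral and entrywise constraints.
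- Removing the linear component at each step of (9) is the principle behind orthogonal and vector approximate message passing [26], [27].

The result has limits. We treat symmetric matrices and even entrywise terms. Our convergence statements concern the bulk, and do not exclude a few outlying eigenvalues. In particular, we have not removed the spectral bound in (2), and we have not proved exact recovery for (4) with $\epsilon=0$ below the curve. Both appear to require an operator-norm version of Proposition II.1.

## Appendix

### A. Series-parallel networks

A *network* is a multigraph with edges colored $1$ or $2$ and an ordered pair of distinct terminals. It is one of the following:

- a single edge, denoted $\mathsf e_1$ or $\mathsf e_2$ according to its color;
- a *series* composition of at least two networks, none of them series;
- a *parallel* composition of an odd number, at least three, of networks, none of them parallel.

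The factors of a series network are its *blocks*, and those of a parallel network are its *branches*. A non-series network is its own only block. A non-parallel network is its own only branch. Two properties follow by induction, since every edge lies on a path between the terminals.

**(N1)** Any two distinct edges of a block lie on a common cycle.

**(N2)** A branch is either a single edge, or has no edge joining the terminals and has internal vertices that induce a connected graph.

In particular, the blocks and the branches are determined by the graph. We identify isomorphic networks, and write $\alpha^T$ for $\alpha$ with its terminals exchanged.

Let $\langle\alpha,\alpha'\rangle$ be the number of isomorphisms from $\alpha$ to $\alpha'$, as maps on vertices and edges preserving colors and ordered terminals. Let $\mathcal P$ be the real span of the networks and of one further unit vector $1=1^T$ orthogonal to them. Define $\mathcal H$ as the transposition-invariant part of the completion of $\mathcal P$.

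Define $\mathcal U$ as the invariant part of the closed span of $\mathsf e_2$ and the series networks. Define $\mathcal V$ as the invariant part of the closed span of $\mathsf e_1$ and the parallel networks. Both are infinite-dimensional, and $\mathcal H=\mathbb R1\oplus\mathcal U\oplus\mathcal V$.

*Reading a network as a random variable.* For non-parallel $\beta$, let the $\zeta_\beta$ be independent centered Gaussian variables of variance $\langle\beta,\beta\rangle$. If $\alpha$ has branches $\beta_1,\dots,\beta_m$, let $\alpha^\circ$ be the Wick product $:\!\zeta_{\beta_1}\cdots\zeta_{\beta_m}\!:$. Set $1^\circ=0$.

The expectation of a product of Wick products is a sum over all pairings of the factors with no pair inside one Wick product. Each pairing contributes the product of its covariances [28].

Isomorphisms permute branches. So $w\mapsto w^\circ$ is an isometry from the closed span of the networks onto the odd $L^2$ functions of $\zeta$. It maps $\mathcal U\oplus\mathcal V$ onto those functions that are invariant under the substitution $\zeta_\beta\mapsto\zeta_{\beta^T}$.

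*Reading a network as an operator.* Identify a network having blocks $\beta_1,\dots,\beta_m$ with $\beta_1\otimes\dots\otimes\beta_m$. Isomorphisms preserve the order of blocks. So the completion of $\mathcal P$ is the full Fock space, with vacuum $1$, over the closed span $\mathcal B$ of the non-series networks.

On its complexification, let $\mathsf c_\beta$ be the creation operator of $\beta\in\mathcal B$, and put $m_\beta=\mathsf c_\beta+\mathsf c_{\beta^T}^*$. We use the following standard properties of this free Gaussian construction [29], [30].

- The vacuum state $\tau$ is a faithful trace on the von Neumann algebra generated by the $m_\beta$. The map $m\mapsto m1$ identifies its $L^2$ space with the Fock space.
- Under this identification, $\mathcal P$ is the real algebra generated by the $m_\beta$ for non-series networks $\beta$, and transposition is the adjoint.
- Orthonormal transposition-invariant vectors of $\mathcal B$ are free standard semicircular variables. Polynomials in them lie in the Fock space over their span.
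- For networks $\alpha_1,\dots,\alpha_m$, list all their blocks in order as $\beta_1,\dots,\beta_K$. Then

$$
\tau(\alpha_1\cdots\alpha_m)=\sum_\pi\prod_{\{l,l'\}\in\pi}\langle\beta_l^T,\beta_{l'}\rangle, \tag{13}
$$

where $\pi$ runs over the non-crossing pairings of $\{1,\dots,K\}$ with no pair inside a single $\alpha_j$.

*Reading a network as a matrix.* Let $\xi^1_{ij},\xi^2_{ij}$ be independent standard Gaussian variables indexed by unordered pairs of distinct indices. If $\alpha$ has $v_\alpha$ vertices, set $Z_\alpha(i,i)=0$ and, for $i\ne j$,

$$
Z_\alpha(i,j)=n^{-(v_\alpha-2)/2}\sum_\iota\ :\!\prod_{\text{edges }\mathsf e}\xi^{\operatorname{color}(\mathsf e)}_{\iota(\mathsf e)}\!:\ .
$$

Here $\iota$ runs over the injective labelings of the vertices by $\{1,\dots,n\}$ that give the terminals the labels $(i,j)$. Put $\mathbf M_\alpha=Z_\alpha/\sqrt n$ and $\mathbf M_1=\mathbf I$. Extend $p\mapsto\mathbf M_p$ linearly to $\mathcal P$.

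### B. Auxiliary Results

In both lemmas we expand an expectation by the Wick formula. A *configuration* consists of labelings together with a pairing of the edges. Paired edges must belong to different factors and have the same color and the same end labels. Up to renaming labels, there are finitely many configurations.

**Lemma B.1 (entries).** *For all networks $\alpha_1,\dots,\alpha_m$,*

$$
\frac1{n^2}\sum_{i\ne j}\prod_{l=1}^mZ_{\alpha_l}(i,j)\to\mathbb E\prod_{l=1}^m\alpha_l^\circ .
$$

*Proof.* Fix $(i,j)$, and let $I$ be the total number of internal vertices. Since edges are paired, every internal label occurs in at least two factors. The normalization is $n^{-I/2}$. So only configurations in which every internal label occurs exactly twice contribute to the limit.

In such a configuration, all edges at an internal vertex are paired with the edges at its unique partner. By (N2), this propagates to an isomorphism of its branch onto a branch of another factor. Single-edge branches can only be paired with one another. The limiting expectation is therefore a sum over pairings of branches from different factors, weighted by isomorphism counts. This is the Wick formula for $\mathbb E\prod_l\alpha_l^\circ$.

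For the second moment, repeat the count with two disjoint pairs of terminal labels. Giving a terminal label to an internal vertex loses a factor of at least $n^{1/2}$. In the remaining configurations, matched branches have the same terminal labels, so the limit factorizes. Overlapping terminal pairs form an $O(1/n)$ fraction of all terms, and these terms are bounded by Cauchy–Schwarz. The variance therefore tends to zero. ∎

**Lemma B.2 (traces).** *For all networks $\alpha_1,\dots,\alpha_m$,*

$$
\frac1n\mathbb E\operatorname{tr}(\mathbf M_{\alpha_1}\cdots\mathbf M_{\alpha_m})\to\tau(\alpha_1\cdots\alpha_m).
$$

*Proof.* The blocks $\beta_1,\dots,\beta_K$ form a closed chain. Let $(i_{l-1},i_l)$ be the terminal labels of $\beta_l$, with $i_K=i_0$. Put $R=\sum_l(v_{\beta_l}-1)$. A configuration type with $V$ distinct labels contributes $(1+o(1))\,n^{V-1-R/2}$.

Associate to an edge with labels $i,j$ the line spanned by $\mathbf b_i-\mathbf b_j$, where $(\mathbf b_i)$ is the standard basis of $\mathbb R^n$. For a set of edges, let $\operatorname{rk}$ be the dimension of their span. Let $E_l$ be the edge set of $\beta_l$, and let $U_l$ be its span. By connectivity, $\operatorname{rk}E_l=v_{\beta_l}-1$, and all the edges together have rank $V-1$.

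*Upper bound on $V$.* Order the blocks in an arbitrary way. Split $E_l$ into the set $E_l^-$ of edges paired with earlier blocks and the set $E_l^+$ of edges paired with later blocks. Adding the blocks one at a time, first in this order and then in the reverse order, gives

$$
V-1\le\sum_l(\operatorname{rk}E_l-\operatorname{rk}E_l^-),\qquad V-1\le\sum_l(\operatorname{rk}E_l-\operatorname{rk}E_l^+).
$$

Hence

$$
2(V-1)\le R-\sum_l\big(\operatorname{rk}E_l^-+\operatorname{rk}E_l^+-\operatorname{rk}E_l\big)\le R. \tag{14}
$$

Only configurations with equality contribute to the limit.

*The equality case.* Suppose that both $E_l^-$ and $E_l^+$ are nonempty. By (N1), some cycle meets both. Their spans then share a nonzero vector, and the second inequality in (14) is strict. If a block had edges paired with two different blocks, we could order it between them. So equality forces the blocks to be matched in pairs, with matched blocks carrying the same labeled graph.

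The dimensions of the spaces $U_l$, taken once for each pair, sum to $R/2=V-1$. These spaces are therefore linearly independent. Now

$$\sum_l(\mathbf b_{i_l}-\mathbf b_{i_{l-1}})=0,$$

and the $l$th term is a nonzero vector of $U_l$. So the terms of two matched blocks cancel. In other words, their terminal labels agree in reverse order, and the matching is an isomorphism from $\beta_l^T$ to $\beta_{l'}$.

By independence again, the edges $\{i_{l-1},i_l\}$, one for each pair, form a tree. The closed walk $i_0,\dots,i_K$ traverses each edge of this tree twice. Hence the pairing of blocks is non-crossing.

*The converse.* Take a pairing allowed in (13) and one such isomorphism for each pair. The resulting gluing has exactly $1+R/2$ classes of vertices, so an extremal configuration has no further coincidence of labels.

Distinct labels on these classes are injective on every $\alpha_j$. Indeed, the terminals of its blocks follow a walk in a tree that repeats no edge, and hence a path. Internal vertices of blocks are identified only across matched blocks, which lie in different factors. The limit is thus the right side of (13). ∎

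### C. Proof of Proposition II.1

Let $\varsigma$ be an odd function that maps the standard Gaussian law to the law of $s$. Let $\ell$ be the bounded nondecreasing function that maps the semicircle law to $\nu$. Define $S\in\mathcal V$ by $S^\circ=\varsigma(\zeta_{\mathsf e_1})$, and define $L=\ell(\mathsf e_2)$ by functional calculus. The latter is an $L^2$ limit of polynomials in $\mathsf e_2$, so it lies in $\mathcal H$.

*Proof of (a).* The variable $\eta(w^\circ,s)$ is square-integrable, odd and transposition-invariant. So it comes from an element of $\mathcal U\oplus\mathcal V$. For $\varphi(w)$, first approximate $w$ by an element $p\in\mathcal P\cap\mathcal H$, which is a bounded operator. Then approximate $\varphi$ uniformly by real polynomials on the spectrum of $p$.

*Proof of (b).* The variable $u^\circ$ belongs to the Gaussian space spanned by the $\zeta_\beta$ with $\beta\ne\mathsf e_1$. It is therefore standard Gaussian and independent of $s$. The variable $e(s,u^\circ)$ is odd and invariant, which defines $e[u]$.

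If $e\perp z$, this variable is orthogonal to $u^\circ$. By independence, it is also orthogonal to every element of that Gaussian space which is orthogonal to $u^\circ$. Hence $e[u]\perp\mathcal U$.

*Proof of (c).* The vectors $S,\mathsf e_2,v$ are orthonormal invariant vectors of $\mathcal B$. So they are free standard semicircular variables, and $(S,L,v)$ has the required distribution. The element $D[v]$ lies in the real Fock space over their span, and is invariant.

If $D\perp1,S,H$, then $D[v]$ has no vacuum component, and its component in $\mathcal B$ is a multiple of $\mathsf e_2$. All its other components lie in the closed span of the series networks. Hence $D[v]\in\mathcal U$.

*Proof of (d).* Define $\mathbf W\rightsquigarrow w$ to mean that

$$\|\mathbf W-\mathbf M_p\|\to\|w-p\|\qquad\text{for every }p\in\mathcal P\cap\mathcal H.$$

Lemma B.1 gives $\langle\mathbf M_p,\mathbf M_q\rangle\to\langle p,q\rangle$, so $\mathbf M_p\rightsquigarrow p$.

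The triangle inequality yields an approximation principle. Suppose that for every $\delta>0$ there is $\mathbf W'\rightsquigarrow w'$ with $\|w-w'\|\le\delta$ and $\|\mathbf W-\mathbf W'\|\le\delta+o_P(1)$. Then $\mathbf W\rightsquigarrow w$. Approximating by matrices $\mathbf M_p$ gives linearity, convergence of inner products and the claim about the diagonal. Every $w$ is the limit of $\mathbf M_{p_n}$ when $p_n\to w$ slowly enough.

*Entries.* By Lemma B.1, the empirical joint law of finitely many $Z_\beta(i,j)$, with $\beta$ non-parallel, converges with all moments to a Gaussian law. The same lemma shows that each $Z_\alpha$ differs from the Wick polynomial of its branches by $o_P(1)$ in empirical mean square. So the rescaled entries of finitely many matrices $\mathbf M_p$ converge jointly in $W_2$. By approximation, the same holds for finitely many sequences that converge in the sense of $\rightsquigarrow$.

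Realize the data as $s_{ij}=\varsigma(\xi^1_{ij})$. Approximating $\varsigma$ by odd Hermite sums and using the law of large numbers gives $\mathbf S\rightsquigarrow S$.

Now apply joint $W_2$ convergence to $\mathbf W$, $\mathbf S$ and $\mathbf M_p$, with the test function $(t,s,t')\mapsto(\eta(t,s)-t')^2$. This function is continuous with at most quadratic growth. The claim about entrywise maps follows.

*Eigenvalues.* Let $\pi$ be a real noncommutative polynomial, and let $p_1,\dots,p_m\in\mathcal P$. Expanding the square and applying Lemma B.2 gives

$$
\mathbb E\big\|\pi(\mathbf M_{p_1},\dots,\mathbf M_{p_m})-\mathbf M_{\pi(p_1,\dots,p_m)}\big\|^2\to0. \tag{15}
$$

Also, $\frac1n\operatorname{tr}\mathbf M_q=\tau q$ for all $q\in\mathcal P$. So for $p\in\mathcal P\cap\mathcal H$, the spectral distribution of $\mathbf M_p$ converges, with all moments, to the compactly supported law of $p$. Approximation gives $W_2$ convergence of spectra for every $\mathbf W\rightsquigarrow w$.

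Let $\varphi$ be Lipschitz, and let the polynomial $\pi$ be within $\delta$ of $\varphi$ on the spectrum of $p$. Then every fixed normalized Schatten norm of $\varphi(\mathbf M_p)-\pi(\mathbf M_p)$, with finite exponent, is at most $\delta+o_P(1)$. With (15), this gives $\varphi(\mathbf M_p)\rightsquigarrow\varphi(p)$. The Lipschitz inequality of Section II-A extends this to $\varphi(\mathbf W)\rightsquigarrow\varphi(w)$.

The same conclusion holds for reversal-invariant polynomials in *bounded* Lipschitz functions of several convergent sequences. First replace each sequence by some $\mathbf M_p$. The error is small because every factor is bounded in operator norm. Then replace each function by a polynomial, using Hölder's inequality and the Schatten bounds just obtained. Finally apply (15).

*The matrix $\mathbf L$.* Realize it as $\mathbf O\mathbf\Lambda\mathbf O^T$, where $\mathbf\Lambda$ holds its ordered eigenvalues and $\mathbf O$ is an independent Haar matrix. Let $\mathbf\Lambda'$ hold the ordered eigenvalues of an independent GOE matrix with off-diagonal variance $1/n$. Then $\mathbf G=\mathbf O\mathbf\Lambda'\mathbf O^T$ is a GOE matrix independent of $\xi^1$. We may therefore take $\xi^2_{ij}=\sqrt n\,G_{ij}$.

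The diagonal of $\mathbf G$ is negligible, so $\mathbf G\rightsquigarrow\mathsf e_2$. For Lipschitz $\varphi$, convergence of the quantile functions gives

$$
\|\mathbf L-\varphi(\mathbf G)\|\to\|\ell(\mathsf e_2)-\varphi(\mathsf e_2)\|.
$$

The right side can be made arbitrarily small, so $\mathbf L\rightsquigarrow L$. By the statement on polynomials in bounded Lipschitz functions, $\mathbf C\rightsquigarrow C$ for every data matrix. ∎
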